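\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{{\sf K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\PG}{PG}

\title{Tight bounds for representing finite projective planes by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tancer proved that for every $d$ there is a $q_0(d)$ such that no projective
plane of order at least $q_0(d)$ can be represented by convex sets in $\R^d$.
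The known bounds on the least such $q_0(d)$ were linear from below and
superexponential from above. We prove that $q_0(d)=\Theta(d^2)$. More precisely,
every plane of order $q$ needs dimension greater than $\frac12\sqrt q-1$, while
dimension $O(\sqrt q)$ suffices for the Desarguesian plane whenever $q$ is a
prime or a square. The lower bound uses Forster's radial isotropic position.
The upper bound glues about $q$ maps of bounded dimension into one map of
dimension about $\sqrt q$.
\end{abstract}

\section{Introduction}

\heading{Nerves of convex sets.}
The intersection pattern of a finite family of sets is recorded by its
\emph{nerve}, the simplicial complex formed by the subfamilies that have a common
point. Nerves of families of convex sets in $\R^d$ are called
\emph{$d$-representable}. Wegner~\cite{wegner} found a combinatorial necessary
condition for this property: the complex must be \emph{$d$-collapsible}. This
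means that it can be erased by repeatedly choosing a face with at most $d$
vertices that lies in a unique maximal face, and deleting all faces containing
the chosen one.

Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{akmm} asked whether this condition
also guarantees representability in some dimension depending only on $d$.
Tancer~\cite{tancer} showed that it does not, already for $d=2$, and his
examples come from finite projective planes. See~\cite{survey} for a survey.

\heading{Finite projective planes.}
Let $\PP=(P,\L)$ be a projective plane of order $q\ge2$. It has $n=q^2+q+1$
points and equally many lines, with $q+1$ points on each line and $q+1$ lines
through each point. We write $\PG(2,q)$ for the Desarguesian plane over $\F_q$.
A \emph{representation of $\PP$ by convex sets} in $\R^d$ assigns to each line
$\ell$ a convex set $C_\ell\subseteq\R^d$ so that a family of lines is
concurrent exactly when the corresponding convex sets have a common point. Let
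$\rep(\PP)$ be the least $d$ for which there is a representation.

The main theorem of~\cite{tancer} says that for every $d$ there is an integer
$q_0\geq 2$ such that $\rep(\PP)>d$ for all planes of order at least $q_0$. Let
$q_0(d)$ be the least such integer. The proof in~\cite{tancer} gives
$q_0(d)=O(d/c_d)$, where $c_d$ is the constant in Pach's selection
theorem~\cite{pach}. With the estimate of Fox, Pach and Suk~\cite{fps} this is
$2^{O(d^3\log d)}$. Better estimates of $c_d$ cannot make the bound even
exponential, because $c_d$ decays superexponentially~\cite{kkppt}. In the other
direction, the inequality $\rep(\PP)\le 2q+1$ noted in~\cite{tancer} gives
$q_0(d)=\Omega(d)$. We determine $q_0(d)$ up to a constant factor.

\begin{theorem}\label{ThmMain}
For every $d\ge1$,
$$
\frac{d^2}{900}<q_0(d)\le 4(d+1)^2 .
$$
More precisely:
\begin{enumerate}
\item[\rm(a)] every projective plane $\PP$ of order $q$ satisfies
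$\rep(\PP)>\frac12\sqrt q-1$;
\item[\rm(b)] if the prime power $q$ is a square, then
$\rep(\PG(2,q))\le15\sqrt q$;
\item[\rm(c)] if $q$ is a prime, then $\rep(\PG(2,q))\le18\lceil\sqrt{2q}\,\rceil$.
\end{enumerate}
\end{theorem}

The proof of (b) covers all translation planes of dimension two over a field,
so it also applies to non-Desarguesian planes such as the Hall planes. For the
remaining Desarguesian planes our bounds are less precise.

\begin{theorem}\label{ThmOdd}
{\rm(a)} If $q=p^e$ with $p$ prime and $e\ge3$ odd, then
$\rep(\PG(2,q))\le4e^2\sqrt{pq}$. In particular,
$\rep(\PG(2,q))=O(\sqrt q\log^2q)$ in every fixed characteristic.

{\rm(b)} Assume the generalized Riemann hypothesis for Dedekind zeta functions.
Then $\rep(\PG(2,q))=q^{1/2+o(1)}$ as $q\to\infty$ through all prime powers.
\end{theorem}

Theorem~\ref{ThmOdd}(b) is the only conditional statement in the paper. We do
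not know whether $\rep(\PP)=O(\sqrt q)$ holds for every plane of order $q$.

Our tool for the lower bound is a theorem of Forster~\cite{forster}, which takes
the place of Pach's theorem. Forster et al.~\cite{fklmss} and Alon, Moran and
Yehudayoff~\cite{amy} combined it with the spectrum of the plane to show that
dimension $\Omega(\sqrt q)$ is needed to realize the incidences by points and
\emph{half-spaces}. It was also used for a variant of the same-type lemma
in~\cite{bhkr}. We use it to find a point lying in too many of the sets
$C_\ell$, which is the contradiction reached in~\cite{tancer}.

For the upper bound we split the points into about $\sqrt q$ strips and the
slopes into about $\sqrt q$ classes. One strip and one class can be handled in
bounded dimension. A gluing lemma then combines these pieces, at a cost equal to
the sum, rather than the product, of the two counts. The quadratic exponents in
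this lemma are of the kind used by Strassen~\cite{strassen} for degenerations of
tensors. Another case in which Forster's method gives the right order, the sign
rank of Sylvester--Hadamard matrices, was recently announced by
Amano~\cite{amano}.

Theorem~\ref{ThmMain} is proved in Sections~\ref{SecLow} and~\ref{SecUp}, and
Theorem~\ref{ThmOdd} in Section~\ref{SecOdd}. In Section~\ref{SecGap} we deduce
the following sharp form of Corollary~1.2 of~\cite{tancer}.

\begin{corollary}\label{CorGap}
Let $\K_q$ be the complex of collinear sets of points in a projective plane of
order $q$. Then $\K_q$ is $2$-collapsible, and the least $d$ for which it is
$d$-representable exceeds $\frac12\sqrt q-1$. This least $d$ is
$\Theta(\sqrt q)$ if the plane is $\PG(2,q)$ with $q$ a prime or a square.
\end{corollary}

\section{Proof of the lower bound}\label{SecLow}

We begin with a reformulation that serves for both bounds. A \emph{triangle} is
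a set of three lines without a common point. A map $\varphi$ with values in
$\R^d$ \emph{separates} a triangle $T$ \emph{on} a set $Q\subseteq P$ if
$$
\bigcap_{\ell\in T}\conv\varphi(\ell\cap Q)=\emptyset .
$$

\begin{lemma}\label{LemSep}
{\rm(a)} The plane has a representation in $\R^d$ if and only if some map
$\varphi\colon P\to\R^d$ separates every triangle on $P$.

{\rm(b)} A map $\varphi$ separates $T$ on $Q$ if and only if there are affine
functions $g_\ell\colon\R^d\to\R$, $\ell\in T$, such that
$\sum_{\ell\in T}g_\ell=0$ and each $g_\ell$ is positive on
$\varphi(\ell\cap Q)$.
\end{lemma}

\begin{proof}
(a) Given a representation, choose $\varphi(v)\in\bigcap_{\ell\ni v}C_\ell$. Then
$\conv\varphi(\ell)\subseteq C_\ell$, so every triangle is separated.
Conversely, given $\varphi$, put $C_\ell:=\conv\varphi(\ell)$. The sets of the
lines through $v$ share the point $\varphi(v)$. A non-concurrent family of lines
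contains a triangle, namely any two of its lines and a third one missing their
intersection. Hence its sets have no common point.

(b) If the functions exist, then their sum would be positive at a common point
of the three hulls, so there is no such point. For the converse, write
$H_\ell:=\conv\varphi(\ell\cap Q)$. If some $H_\ell$ is empty, take the constant
$-2$ for this line and the constant $1$ for the other two. Otherwise the compact
convex set $\prod_{\ell\in T}H_\ell\subseteq(\R^d)^3$ misses the diagonal
subspace. Some linear function therefore vanishes on the diagonal and is
positive on the product. Its three components $h_\ell$ sum to zero, and their
minima $m_\ell$ on $H_\ell$ have a positive sum $m$. Take
$g_\ell:=h_\ell-m_\ell+m/3$.
\end{proof}

We use Forster's theorem in the following form~\cite[Theorem~4.1]{forster}.

\begin{theorem}[Radial isotropic position]\label{ThmForster}
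Let $x_1,\dots,x_n\in\R^D$, $n\ge D$, be vectors any $D$ of which are linearly
independent. Then there is an invertible linear map $S$ such that the unit
vectors $u_i:=Sx_i/\|Sx_i\|$ satisfy $\frac1n\sum_iu_iu_i^T=\frac1DI$.
\end{theorem}

The expansion of the plane enters through a standard variance computation.

\begin{lemma}\label{LemVar}
Let $w_v$, $v\in P$, be unit vectors in a Euclidean space. Let $\bar w$ be their
average, and let $\bar w_\ell$ be their average over the points of $\ell$. Then
$\sum_{\ell\in\L}\|\bar w_\ell-\bar w\|^2<q$.
\end{lemma}

\begin{proof}
Put $y_v:=w_v-\bar w$. A point lies on $q+1$ lines and two points lie on one, so
$$
\sum_{\ell\in\L}\Big\|\sum_{v\in\ell}y_v\Big\|^2
=q\sum_{v\in P}\|y_v\|^2+\Big\|\sum_{v\in P}y_v\Big\|^2
=qn(1-\|\bar w\|^2)\le qn .
$$
Now divide by $(q+1)^2>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(a)]
Suppose that the plane has a representation in $\R^d$ and that $q\ge4D^2$, where
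$D:=d+1$. Take $\varphi$ from Lemma~\ref{LemSep}(a). By Lemma~\ref{LemSep}(b), a
small perturbation of $\varphi$ still separates every triangle. We may thus
assume that any $D$ of the vectors $x_v:=(\varphi(v),1)\in\R^D$ are linearly
independent. Let $S$ and $u_v$ be given by Theorem~\ref{ThmForster}, and set
$$
z:=\frac1n\sum_{v\in P}u_v,\qquad
z_\ell:=\frac1{q+1}\sum_{v\in\ell}u_v,\qquad
M_\ell:=\frac1{q+1}\sum_{v\in\ell}u_vu_v^T .
$$
Let $\alpha_\ell:=\|z_\ell-z\|$, and let $\beta_\ell$ be the Frobenius norm of
$M_\ell-\frac1DI$. We apply Lemma~\ref{LemVar} to the vectors $u_v$ and to the
matrices $u_vu_v^T$, which have Frobenius norm $1$. This gives
\begin{equation}\label{EqVar}
\sum_{\ell\in\L}(\alpha_\ell^2+\beta_\ell^2)<2q .
\end{equation}

Call $\ell$ \emph{good} if $z$ is a nonnegative combination of the vectors
$u_v$, $v\in\ell$, and \emph{bad} otherwise. If $\ell$ is bad, then Farkas' lemma
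gives a unit vector $w$ with $\langle w,z\rangle<0$ and
$\langle w,u_v\rangle\ge0$ for all $v\in\ell$. These last numbers lie in $[0,1]$,
so each of them is at least its own square. Therefore
$$
\alpha_\ell\ge\langle w,z_\ell-z\rangle>\langle w,z_\ell\rangle
\ge w^TM_\ell w\ge\frac1D-\beta_\ell ,
$$
and so $\alpha_\ell^2+\beta_\ell^2>1/(2D^2)$. By~\eqref{EqVar}, fewer than
$4D^2q\le q^2$ lines are bad. Thus more than $q+1$ lines are good.

The vector $S^{-1}z$ is a positive combination of the vectors $x_v$. Hence it is
a positive multiple of $(a,1)$ for some $a\in\R^d$. If $\ell$ is good, then
$(a,1)$ is a nonnegative combination of the $x_v$ with $v\in\ell$, which means
that $a\in\conv\varphi(\ell)$. More than $q+1$ lines cannot be concurrent, so
three good lines form a triangle. This triangle is not separated by $\varphi$, a
contradiction.
\end{proof}

\section{Proof of the upper bound}\label{SecUp}

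All our constructions rest on the next lemma. We write $[k]:=\{1,\dots,k\}$.

\begin{lemma}[Gluing lemma]\label{LemGlue}
Let $P=P_1\cup\dots\cup P_k$ be a partition, and let
$\varphi_1,\dots,\varphi_b\colon P\to\R^s$ be maps. Suppose that for every
triangle $T$ there is a $j\in[b]$ such that $\varphi_j$ separates $T$ on each of
$P_1,\dots,P_k$. Then
$$
\rep(\PP)\le(s+1)(k+b-1).
$$
\end{lemma}

\begin{proof}
We work in the space of tuples $z=(z_2,\dots,z_{k+b})$ with entries in
$\R^{s+1}$. Let $0<\eps<1$. For $v\in P_i$ define a tuple $\Phi(v)$ by
$$
\Phi(v)_{i+j}:=\eps^{(i-j)^2}\,(\varphi_j(v),1)\qquad\text{for }j\in[b],
$$
all the other entries being zero. By Lemma~\ref{LemSep}(a), it is enough to show
that each of the finitely many triangles is separated by $\Phi$ on $P$ for all
sufficiently small $\eps$.

Fix a triangle $T$ and its index $j$. For $i\in[k]$, let $g_{i,\ell}$,
$\ell\in T$, be the affine functions that Lemma~\ref{LemSep}(b) provides for
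$\varphi_j$ and $P_i$. We regard them as linear functions on $\R^{s+1}$. Thus
$\sum_{\ell\in T}g_{i,\ell}=0$, and $g_{i,\ell}(\varphi_j(v),1)>0$ for
$v\in\ell\cap P_i$. Define linear functions
$$
G_\ell(z):=\sum_{i'=1}^k\eps^{(i'-j)^2}g_{i',\ell}(z_{i'+j}),\qquad\ell\in T .
$$
Their sum is zero.

Let $v\in P_i$, and consider the term of $G_\ell(\Phi(v))$ with $i'=i+\delta$.
It vanishes unless $j+\delta\in[b]$. In that case it is a number independent of
$\eps$ times the power of $\eps$ with exponent
$$
(i+\delta-j)^2+(i-j-\delta)^2=2(i-j)^2+2\delta^2 .
$$
Consequently, as $\eps\to0$,
\begin{equation}\label{EqLead}
G_\ell(\Phi(v))=\eps^{2(i-j)^2}\Big(g_{i,\ell}(\varphi_j(v),1)+O(\eps^2)\Big).
\end{equation}
For small $\eps$ this is positive for all $v\in\ell$. By
Lemma~\ref{LemSep}(b), $\Phi$ separates $T$ on $P$.
\end{proof}

From now on the plane is an affine plane completed by a line at infinity
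$\ell_\infty$, and $\ell_\infty$ is one of the parts of the partition. Every
triangle contains two lines, different from $\ell_\infty$, that meet
$\ell_\infty$ in different points. So any map that is injective on $\ell_\infty$
separates every triangle on $\ell_\infty$. We therefore define the maps
$\varphi_j$ only on affine points, and extend them to $\ell_\infty$ by an
arbitrary injection.

We will repeatedly use the following fact. If an affine function $g$ is
nonnegative on a finite set $X$ and vanishes at a point $a\in\conv X$, then
\begin{equation}\label{EqFace}
a\in\conv\{x\in X: g(x)=0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(b)]
Let $q=r^2$. Let $\M$ be a set of $q$ matrices of size $2\times2$ over $\F_r$
whose pairwise differences are invertible. Consider the plane whose affine
points are the pairs $(x,y)\in\F_r^2\times\F_r^2$ and whose affine lines are the
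\emph{vertical} lines $x=c$ and the lines $y=Mx+c$ with $M\in\M$. We get
$\PG(2,q)$ by identifying $\F_r^2$ with $\F_q$ and letting $\M$ consist of the
multiplications by elements of $\F_q$.

Partition the affine points into $r$ strips $P_1,\dots,P_r$ according to the
second coordinate $x_2$ of $x$. Fix an injection $\iota\colon\F_r\to\Z$. Number
the affine points by distinct integers $\sigma(v)$ so that the points of each
vertical line receive consecutive numbers. For each of the $2r$ pairs
$(\nu,\kappa)\in\{1,2\}\times\F_r$ define
$$
\varphi_{\nu,\kappa}:=(\tau,\tau^2,\sigma,\sigma^2),\qquad\text{where }
\tau(x,y):=\iota(y_\nu-\kappa x_1).
$$

We verify the hypothesis of Lemma~\ref{LemGlue} for a triangle $T$. If
$\ell_\infty\in T$, then any of the maps will do, since $\ell_\infty$ misses the
strips. The same holds if $T$ contains two vertical lines, since their values of
$\sigma$ lie in disjoint intervals. Otherwise $T$ contains two lines
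$$
A\colon\ y=Mx+c,\qquad B\colon\ y=M'x+c' .
$$
If $M\ne M'$, then the first column of $M-M'$ is nonzero, and we choose $\nu$
with $M_{\nu1}\ne M'_{\nu1}$. If $M=M'$, we choose $\nu$ with $c_\nu\ne c'_\nu$.
Put $\kappa:=M_{\nu1}$ and $\varphi:=\varphi_{\nu,\kappa}$.

Fix a strip $P_i$, so that $x_2$ is constant. The quantity $y_\nu-\kappa x_1$
equals
$$
M_{\nu2}x_2+c_\nu\ \text{ on }A,\qquad
(M'_{\nu1}-M_{\nu1})x_1+M'_{\nu2}x_2+c'_\nu\ \text{ on }B .
$$
Thus $\tau$ has a constant value $\tau_0$ on $A\cap P_i$, and it takes this value
at no more than one point of $B\cap P_i$.

Suppose that $a\in\conv\varphi(\ell\cap P_i)$ for all $\ell\in T$. The
expression $(\tau-\tau_0)^2$ is an affine function of $\varphi$. This function
vanishes on $\varphi(A\cap P_i)$ and hence at $a$. By~\eqref{EqFace}, applied to
$\varphi(B\cap P_i)$, we have $a=\varphi(v)$ for a point $v\in B\cap P_i$. Next,
$(\sigma-\sigma(v))^2$ is also an affine function of $\varphi$. It vanishes at
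$a$ and is positive at the images of all points of $P_i$ other than $v$.
By~\eqref{EqFace}, every line of $T$ contains $v$, a contradiction.

Lemma~\ref{LemGlue} with $r+1$ parts, $2r$ maps and $s=4$ gives the bound $15r$.
\end{proof}

For the other orders we use a special case of the gluing lemma. A map $\varphi$
\emph{exposes} a line $A$ \emph{on} $Q$ if there is an affine function $g$ such
that $g\circ\varphi$ is zero on $A\cap Q$ and positive on $Q\setminus A$.

\begin{lemma}\label{LemExp}
Let $\F_q=I_1\cup\dots\cup I_k$ be a partition and let $P_i:=I_i\times\F_q$. Let
$\varphi_1,\dots,\varphi_k\colon\F_q^2\to\R^s$ be maps. Suppose that for all
$i,j\in[k]$ the map $\varphi_j$ is injective on $P_i$ and exposes on $P_i$ every
line $y=mx+c$ with $m\in I_j$. Then $\rep(\PG(2,q))\le2k(s+1)$.
\end{lemma}

\begin{proof}
The vertical lines and $\ell_\infty$ are concurrent, so a triangle $\{A,B,C\}$
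contains a line of the form $y=mx+c$, say $A$. Let $m\in I_j$. Suppose that the
hulls of $\varphi_j(A\cap P_i)$, $\varphi_j(B\cap P_i)$ and
$\varphi_j(C\cap P_i)$ share a point $a$. The function exposing $A$ vanishes at
$a$. By~\eqref{EqFace}, the points $A\cap B$ and $A\cap C$ both lie in $P_i$ and
are both mapped to $a$. These points are distinct, which contradicts
injectivity. So Lemma~\ref{LemGlue} applies with $k+1$ parts and $k$ maps.
\end{proof}

In each application we fix elements $x_i\in I_i$. For $(x,y)\in P_i$ and
$m\in I_j$, the equation $y=mx+c$ is then equivalent to
\begin{equation}\label{EqLine}
y-x_jx=\mu\xi+\gamma,\qquad\text{where }\ \xi:=x-x_i,\quad\mu:=m-x_j,\quad
\gamma:=\mu x_i+c .
\end{equation}
The left-hand side and $\xi$ depend only on the point and on $j$, while $\mu$ and
$\gamma$ depend only on the line and on $i$. We will choose the sets $I_i$ so
small that the product $\mu\xi$ involves no modular reduction.

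\begin{proof}[Proof of Theorem~\ref{ThmMain}(c)]
Let $h:=\lceil\sqrt{q/2}\,\rceil$ and
$k:=\lceil q/h\rceil\le\lceil\sqrt{2q}\,\rceil$. Split $\F_q=\{0,\dots,q-1\}$
into $k$ intervals $I_i$ with at most $h$ elements each, and let
$x_i:=\min I_i$. We regard $\xi$ and $\mu$ as integers in $[0,h-1]$, so that
$0\le\mu\xi<q/2$. For $(x,y)\in P_i$ and $j\in[k]$, let $\eta\in[0,q)$ and
$\eta'\in[q/2,3q/2)$ be the integers congruent to $y-x_jx$ modulo $q$. Set
$$
\varphi_j(x,y):=(\xi,\ \xi^2,\ \eta,\ \xi\eta,\ \eta^2,\ \eta',\ \xi\eta',\
\eta'^2)\in\R^8 .
$$
This map is injective on $P_i$, because $\xi$ and $\eta$ determine the point.

Consider a line with slope in $I_j$, and regard $\gamma$ as an integer in
$[0,q)$. If $\gamma<q/2$, then $\mu\xi+\gamma\in[0,q)$ throughout $P_i$. In this
case~\eqref{EqLine} is equivalent to the equality of integers
$\eta=\mu\xi+\gamma$. The line is therefore exposed on $P_i$ by
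$(\eta-\mu\xi-\gamma)^2$, which is an affine function of $\varphi_j$. If
$\gamma\ge q/2$, then $\mu\xi+\gamma\in[q/2,3q/2)$, and the line is exposed by
$(\eta'-\mu\xi-\gamma)^2$. Lemma~\ref{LemExp} gives the bound $18k$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmMain}]
Part (a) gives $q_0(d)\le4(d+1)^2$. The lower bound on $q_0(d)$ is trivial for
$d<30$. For $d\ge30$, Bertrand's postulate gives a prime $r$ with
$d/30<r\le d/15$. By (b), the plane $\PG(2,r^2)$ has a representation in $\R^d$.
Hence $q_0(d)>r^2>d^2/900$.
\end{proof}

\section{Proof of the bounds for the remaining orders}\label{SecOdd}

\begin{proof}[Proof of Theorem~\ref{ThmOdd}(a)]
Write $\F_q=\F_p[t]/(f)$ and identify its elements with the polynomials of degree
less than $e$. Let $I_1,\dots,I_k$ be the cosets of the space of polynomials of
degree at most $(e-1)/2$. Then $k=\sqrt{q/p}$. Both $\xi$ and $\mu$ lie in this
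space, so their product in $\F_p[t]$ has degree less than $e$. Let $\eta$ be the
polynomial representing $y-x_jx$. Then~\eqref{EqLine} is equivalent to the
identity $\eta=\mu\xi+\gamma$ in $\F_p[t]$.

Let $E$ be the smallest field of characteristic $p$ with at least $e$ elements,
so that $|E|<pe$. Fix a set $\Theta\subseteq E$ of size $e$ and an injection
$\iota\colon E\to\Z$. Let the coordinates of $\varphi_j(x,y)$ be the numbers
$$
\tau_{\theta,\kappa}:=\iota\big(\eta(\theta)-\kappa\,\xi(\theta)\big),
\qquad\theta\in\Theta,\ \kappa\in E,
$$
together with their squares. A polynomial of degree less than $e$ is determined
by its values on $\Theta$. Hence the coordinates with $\kappa\in\{0,1\}$
determine $\eta$ and $\xi$, and $\varphi_j$ is injective on $P_i$. For the same
reason, a line with slope in $I_j$ is exposed on $P_i$ by
$$
\sum_{\theta\in\Theta}\big(\tau_{\theta,\mu(\theta)}-\iota(\gamma(\theta))\big)^2 .
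$$
Here $s+1=2e|E|+1\le2pe^2$, and Lemma~\ref{LemExp} gives the bound
$4e^2\sqrt{pq}$. The statement about fixed characteristic follows from this and
Theorem~\ref{ThmMain}, since $e\le\log_2q$.
\end{proof}

When $e$ is small and $p$ is large, we imitate the prime case instead.

\begin{lemma}\label{LemBasis}
Let $q=p^e$ and $H\ge1$. Suppose that $\F_q$ has a basis
$\omega_1,\dots,\omega_e$ over $\F_p$ such that
$\omega_\alpha\omega_\beta=\sum_\nu c_{\alpha\beta\nu}\omega_\nu$ for integers
$c_{\alpha\beta\nu}$ of absolute value at most $H$. Then
$\rep(\PG(2,q))=O_e(H^{e/2}\sqrt q)$.
\end{lemma}

\begin{proof}
Use the basis to identify $\F_q$ with $\{0,\dots,p-1\}^e$. Let
$h:=\lceil\sqrt{p/(4e^2H)}\,\rceil$. Split $\F_q$ into
$k=\lceil p/h\rceil^e=O_e(H^{e/2}\sqrt q)$ boxes $I_i$ with at most $h$ elements
along each side, and let $x_i$ be the least corner of $I_i$. The coordinates of
$\xi$ and $\mu$ are then integers in $[0,h-1]$. The $\nu$th coordinate of
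$\mu\xi$ is the residue of the integer
$$
L_\nu:=\sum_{\alpha,\beta}c_{\alpha\beta\nu}\,\mu_\alpha\xi_\beta,
\qquad |L_\nu|\le e^2H(h-1)^2<p/4 .
$$
Let $\eta_\nu\in[0,p)$ and $\eta'_\nu\in[p/2,3p/2)$ be the integers representing
the $\nu$th coordinate of $y-x_jx$. Let $\varphi_j(x,y)$ list all monomials of
degree one or two in the $3e$ integers $\xi_\nu,\eta_\nu,\eta'_\nu$. This map is
injective on $P_i$.

Given a line with slope in $I_j$, represent the coordinates of $\gamma$ by
integers $\gamma_\nu\in[p/4,5p/4)$. The $\nu$th coordinate of~\eqref{EqLine} is
equivalent to $\eta_\nu-L_\nu-\gamma_\nu=0$ if $\gamma_\nu<3p/4$, and to
$\eta'_\nu-L_\nu-\gamma_\nu=0$ otherwise. The sum of the squares of these $e$
left-hand sides exposes the line on $P_i$. Now apply Lemma~\ref{LemExp}.
\end{proof}

To find such a basis we use Gauss periods, as Adleman and Lenstra~\cite{al} did
to construct irreducible polynomials. We need the following consequence of the
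effective Chebotarev theorem of Lagarias and Odlyzko~\cite{lo}.

\begin{theorem}\label{ThmCheb}
Assume the generalized Riemann hypothesis. Let $N\ne\Q$ be a finite Galois
extension of $\Q$ with discriminant $\Delta$. Then every conjugacy class of its
Galois group is the Frobenius class of an unramified prime
$r=O(\log^3|\Delta|)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmOdd}(b)]
By Theorem~\ref{ThmMain}, we only need an upper bound for $q=p^e$ with $e\ge3$
odd. Fix $\delta>0$. If $e\ge1/\delta$, then Theorem~\ref{ThmOdd}(a) gives the
bound $O(q^{1/2+\delta/2}\log^2q)$. Finitely many values of $e$ remain, so it
suffices to prove the bound $q^{1/2+o(1)}$ for fixed $e$ and $p>e$.

Let $\zeta_e$ be a primitive $e$th root of unity and let
$N:=\Q(\zeta_e,p^{1/e})$. The prime $p$ is unramified in $\Q(\zeta_e)$. By
Eisenstein's criterion at a prime above $p$, the extension $N/\Q(\zeta_e)$ has
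degree $e$, and it is cyclic. The degree of $N$ is at most $e^2$ and only the
primes dividing $ep$ ramify, so $\log|\Delta|=O_e(\log p)$. Apply
Theorem~\ref{ThmCheb} to the class of a generator of the Galois group of
$N/\Q(\zeta_e)$. We obtain a prime $r=O_e(\log^3p)$, not dividing $ep$, such that
$r\equiv1\pmod e$ and $p^{(r-1)/e}$ has order $e$ modulo $r$.

It follows that $p$ generates $\F_r^*/(\F_r^*)^e$. Thus $p$ is inert in the
subfield of degree $e$ of $\Q(\zeta_r)$, and the ring of integers $\mathcal O$ of
this subfield satisfies $\mathcal O/p\mathcal O\cong\F_q$. The Gauss periods
$\sum_{u\in U}\zeta_r^u$, where $U$ runs over the cosets of $(\F_r^*)^e$, form a
$\Z$-basis of $\mathcal O$. When a product of two periods is expanded, each $r$th
root of unity occurs at most $r$ times. Since the periods sum to $-1$, their
structure constants are differences of two such multiplicities. So
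Lemma~\ref{LemBasis} applies with $H=r$, and it gives
$\rep(\PG(2,q))=O_e(\sqrt q\,\log^{3e/2}p)$.
\end{proof}

\section{Proof of the bounds for the $2$-collapsible complexes}\label{SecGap}

\begin{proof}[Proof of Corollary~\ref{CorGap}]
The complex $\K_q$ is $2$-collapsible by~\cite[Section~3]{tancer}. A set of
points is collinear exactly when the corresponding lines of the dual plane
$\PP^*$ are concurrent. Hence $\K_q$ is $d$-representable if and only if
$d\ge\rep(\PP^*)$. The dual plane again has order $q$, and $\PG(2,q)$ is
isomorphic to its dual. Both bounds therefore follow from
Theorem~\ref{ThmMain}.
\end{proof}

\end{document}
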